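\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\Mloc}{M^{\mathsf{loc}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\topic}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip\noindent\ignorespaces}

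\title{\textbf{Le Cam's Equation from a Single Sieve:\\ A Short Proof of the Minimax Rate over Convex Density Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shrotriya and Neykov proved that local metric entropy determines the minimax
rate of estimation over every convex class of bounded densities. We give a
short, self-contained proof. Call a finite set of densities \emph{thin} if each
of its nonempty subsets $T$ has at most $\exp(a\diam(T)^2)$ elements, where $a$
is a fixed multiple of the sample size. Our estimator is least squares over a
largest thin subset of the class. Thinness controls the stochastic error, and a
minimal counterexample to thinness controls the approximation error. The proof
uses no packing tree, pairwise tests, dyadic shells or Fano inequality. The
same argument gives explicit constants, covers classes in which only one
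density is bounded below, and shows that the estimator adapts to the local
entropy at the true density.
\end{abstract}

\section{Introduction}

Le Cam's equation predicts the squared error $\eps^2$ attainable from $n$
observations by balancing $n\eps^2$ against the entropy of the model at scale
$\eps$. \citet{SN22} showed that the prediction is correct for every convex
class of densities bounded above and below, provided that the entropy is local
and is measured in $L_2$. The purpose of this paper is to give a simpler proof
of their theorem. We work from the start in the more general of their two
settings.

\begin{definition}[The density class $\cF$]\label{def:class}
Let $\mu$ be a probability measure on a measurable space $B$, and let
$0<\alpha\le 1\le\beta<\infty$. Throughout, $\cF$ is a convex set of measurable
functions $f\colon B\to[0,\beta]$ with $\int f\dmu=1$, and at least one member
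$f_\alpha\in\cF$ satisfies $f_\alpha\ge\alpha$.
\end{definition}

This includes every nonempty convex class of densities with values in
$[\alpha,\beta]$. We do not assume that $\cF$ is closed or totally bounded.

\begin{tcolorbox}
\textbf{Core problem:} \emph{Given independent observations $X_1,\dots,X_n$
with unknown density $f\in\cF$, determine the order of
\[
R_n:=\inf_{\widehat\nu}\,\sup_{f\in\cF}\EE_f\norm{\widehat\nu-f}^2 ,
\]
where the infimum is over all estimators with values in $L_2(\mu)$.}
\end{tcolorbox}

Let $d$ be the diameter of $\cF$. Let $\log\Mloc(\eps)$ be its local entropy
with packing constant $c$ (Definition~\ref{def:entropy}), and put
$\eps^*:=\sup\{\eps:n\eps^2\le\log\Mloc(\eps)\}$. The theorem of \citet{SN22}
says that $R_n\asymp\eps^{*2}\wedge d^2$ when $c$ is large enough. There, as
here, the implied constants depend on $\alpha$, $\beta$ and $c$. We prove that,
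for all $n\ge1$ and all $c\ge4$,
\[
\frac{\alpha}{128c^2}\,\eps^{*2}\;\le\;R_n\;\le\;(1500\beta\,\eps^{*2})\wedge d^2 .
\]

The simplification comes from the choice of sieve. The usual approach fixes a
resolution, takes a net at that resolution, and then works through all larger
scales to count the net points near $f$. We instead \emph{impose} the required
count, and take a largest set that obeys it. It remains to see that this set
comes close to every $f$. If $f$ cannot be added to it, consider a minimal
subset on which the count would fail. One application of the pigeonhole
principle shows that this subset contains a large packing around $f$.

\subsection{Relevant Literature}

\topic{Classical work}
Upper bounds through local entropy go back to the testing constructions of
\citet{LeCam73} and \citet{Birge83}. \citet{YB99} obtained matching bounds from
global entropy for sufficiently rich classes. Likelihood and least squares
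estimation on sieves are studied by \citet{WS95} and \citet{BM98}.

The closest antecedent of our construction is the metric dimension of
\citet{Birge06}; see also \citet[Definition~1]{Birge14}. It is defined through
$\eta$-nets having at most $\exp(Dx^2)$ points in each ball of radius $x\eta$,
$x\ge2$. Thinness is this growth condition with the resolution $\eta$ removed.
The step from a summability condition to a risk bound is the method of
\citet{BC91}. Versions of it with weights depending on the true density appear
in \citet{Zhang06} and \citet{BK18}.

\topic{Comparison to our work}
\citet{SN22}, following \citet{Neykov23}, descend a tree of local packings and
maximize the likelihood at each level. They compare Kullback--Leibler and $L_2$
distances, prove a testing bound, accumulate errors along the tree, and
integrate a tail bound. Their lower bound uses Fano's inequality, with a second
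argument when the entropy is small. Densities that may vanish, and adaptivity,
require two further proofs.

The shortest earlier route known to us replaces the tree by the classical
argument on a uniform net. One tunes the net to $\eps^*$, iterates the local
covering bound over dyadic radii, sums test errors over shells, and integrates
the tail. This gives the worst-case upper bound, but not a bound in terms of
the entropy at the true density. Our proof has no resolution to tune, no
iteration over radii and no tail to integrate, and it gives the pointwise bound
directly.

Our contribution is the use of a largest thin set as the sieve, together with
Lemma~\ref{lem:sieve}. We have not found this construction in the literature.
The other ingredients are known, and we reprove them. Lemma~\ref{lem:risk} is a
Barron--Cover argument. Lemma~\ref{lem:shrink} is the contraction argument of
\citet{Neykov23} and \citet{SN22}. Lemma~\ref{lem:lower} combines the standard
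$\chi^2$ bound for multiple testing \citep[see][]{Guntuboyina11} with the
device of mixing with $f_\alpha$, due to \citet{YB99}.

\topic{Recent work}
The tree method has been extended to star-shaped classes, for regression by
\citet{PN24} and for corrupted density estimation by \citet{LN25}.
\citet{Mendelson17} obtains local entropy rates in regression by empirical risk
minimization on a uniform net. \citet{GO24} analyze a quantized maximum
likelihood estimator by shells. \citet{CLMQZ26} give a recent account of the
Le Cam--Birg\'e tournament.

\subsection{Notation}

We write $\norm{\cdot}$ for the norm of $L_2(\mu)$, and $B_2(f,r)$ for the
closed ball with center $f$ and radius $r$. Diameters refer to this norm, so
$d\le\beta$. A set is \emph{$s$-separated} if its distinct elements are more
than $s$ apart. The symbols $\PP_f$ and $\EE_f$ refer to $n$ independent
observations with density $f$. Logarithms are natural,
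$x\wedge y:=\min\{x,y\}$, and $\sup\varnothing:=0$.

\subsection{Organization}

Section~\ref{sec:bounds} states the lower bound, constructs the estimator, and
gives the minimax rate and adaptivity. Section~\ref{sec:examples} contains two
examples, and Section~\ref{sec:discussion} concludes. Proofs are in
Appendix~\ref{app:proofs}. The whole proof of the main theorem is in
Sections~\ref{app:lower}--\ref{app:main}, and it relies on no cited result.

\section{Minimax Lower and Upper Bounds}\label{sec:bounds}

Fix $c\ge4$. This covers every value allowed in \citet{SN22}, whose conditions
force $c>4$.

\begin{definition}[Local metric entropy and critical radii]\label{def:entropy}
For $f\in\cF$ and $r>0$, let $M(f,r)\in\{1,2,\dots,\infty\}$ be the supremum of
the cardinalities of finite $(r/c)$-separated subsets of $\cF\cap B_2(f,r)$.
Put $\Mloc(r):=\sup_{f\in\cF}M(f,r)$, and
\[
\eps_f:=\sup\{r>0:nr^2\le\log M(f,r)\},\qquad
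\eps^*:=\sup\{r>0:nr^2\le\log\Mloc(r)\}.
\]
\end{definition}

Since $\Mloc(r)=1$ for $r>cd$, we have $\eps_f\le\eps^*\le cd$.

\subsection{Minimax Lower Bound}

The following bound holds however small the entropy is, so no case distinction
is needed.

\begin{lemma}[Minimax lower bound]\label{lem:lower}
We have $R_n\ge\alpha\,\eps^{*2}/(128c^2)$.
\end{lemma}

\subsection{Upper Bound}

\begin{definition}[Thin sets]\label{def:thin}
Put $a:=n/(256\beta)$. A finite set $S\subset\cF$ is \emph{thin} if every
nonempty $T\subset S$ satisfies
\begin{equation}\label{eq:thin}
|T|\le\exp\bigl(a\diam(T)^2\bigr).
\end{equation}
\end{definition}

Singletons are thin, and no thin set has more than $\exp(ad^2)$ elements. Hence
a thin set of largest cardinality exists.

\begin{tcolorbox}[colback=blue!5,colframe=blue!25,coltitle=black,
title=\textbf{Construction of the estimator $\nu^*$}]
\textbf{Step 1.} Before seeing the data, fix a thin set $N\subset\cF$ of
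largest cardinality.

\smallskip
\textbf{Step 2.} Let $\nu^*$ minimize the least squares criterion
\[
\gamma(g):=\norm{g}^2-\frac2n\sum_{i=1}^n g(X_i)
\]
over $g\in N$, with ties broken by a fixed ordering of $N$.
\end{tcolorbox}

The estimator takes values in $\cF$. It is measurable, since it is determined
by finitely many comparisons of measurable functions. It does not depend on
$\alpha$, $c$ or $\eps^*$. Write $\delta_f:=\min_{g\in N}\norm{g-f}$. The first
lemma says that $N$ has few points near $f$, yet approximates $f$ as well as
the local entropy at $f$ allows.

\begin{lemma}[Properties of the sieve]\label{lem:sieve}
For every $f\in\cF$:
\begin{enumerate}
\item[(i)] $\sum_{g\in N}\exp\bigl(-8a\norm{g-f}^2\bigr)<2$.
\item[(ii)] If $\delta_f>0$, there is $r\ge\delta_f$ with
$\log M(f,r)>\frac34ar^2$.
\end{enumerate}
\end{lemma}

Part (i) bounds the cost of selecting from $N$.

\begin{lemma}[Risk on the sieve]\label{lem:risk}
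For every $f\in\cF$, we have $\EE_f\norm{\nu^*-f}^2\le4\delta_f^2+64\beta/n$.
\end{lemma}

Convexity enters the upper bound only through the next lemma, which turns part
(ii) into a bound on $\delta_f$.

\begin{lemma}[Contraction]\label{lem:shrink}
For every $f\in\cF$, the map $r\mapsto M(f,r)$ is non-increasing, and
\begin{equation}\label{eq:shrink}
\eps_f^2\;\ge\;r^2\wedge\frac{\log M(f,r)}{n}\qquad\text{for all }r>0 .
\end{equation}
\end{lemma}

\begin{theorem}[Upper bound rate for $\nu^*$]\label{thm:upper}
For every $f\in\cF$, we have $\EE_f\norm{\nu^*-f}^2\le1500\beta\,\eps_f^2$.
\end{theorem}

Combining the two bounds gives the main theorem of \citet{SN22}, together with
their extension to classes in which only one density is bounded below.

\begin{theorem}[Minimax rate]\label{thm:main}
For every class $\cF$ as in Definition~\ref{def:class}, every $n\ge1$ and every
$c\ge4$,
\[
\frac{\alpha}{128c^2}\,\eps^{*2}\;\le\;R_n\;\le\;
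\sup_{f\in\cF}\EE_f\norm{\nu^*-f}^2\;\le\;(1500\beta\,\eps^{*2})\wedge d^2 .
\]
In particular, $R_n\asymp\eps^{*2}\wedge d^2$, with constants depending only on
$\alpha$, $\beta$ and $c$.
\end{theorem}

\citet{SN22} also show that a likelihood-based estimator attains the rate when
all densities are bounded below. In that case the same sieve serves for maximum
likelihood.

\begin{proposition}[Sieve MLE]\label{prop:mle}
Suppose that every member of $\cF$ is at least $\alpha$. Let $\widetilde\nu$
maximize $\prod_{i=1}^n g(X_i)$ over $g\in N$, with ties broken as above. Then,
for every $f\in\cF$,
\[
\EE_f\norm{\widetilde\nu-f}^2\le\bigl(5600\,\beta^2\eps_f^2/\alpha\bigr)\wedge d^2 .
\]
\end{proposition}

\begin{remark}[Star-shaped classes]
Theorem~\ref{thm:main} holds with the same constants if $\cF$ is only
star-shaped about $f_\alpha$. The proof of Lemma~\ref{lem:lower} uses only
mixtures with $f_\alpha$, and Lemmas~\ref{lem:sieve} and~\ref{lem:risk} do not
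use convexity. In the proof of Lemma~\ref{lem:shrink}, contract towards
$f_\alpha$ instead of $f$. This moves the center of the ball, and gives
\eqref{eq:shrink} with $\eps^*$ in place of $\eps_f$. The same replacement can
then be made throughout Section~\ref{app:upper}.
\end{remark}

\subsection{Adaptivity}

No further argument is needed for adaptivity, because Theorem~\ref{thm:upper}
involves only the entropy at the true density. \citet{SN22} express adaptivity
through a radius $r$ at which $nr^2$ dominates the entropy at $f$, evaluated at
a constant multiple of $r$. To recover that form, suppose that
$nr^2>\log M(f,Kr)$ for some $K>0$. By monotonicity, $\log M(f,s)<ns^2$ for all
$s\ge\max\{K,1\}r$. Hence $\eps_f\le\max\{K,1\}r$, and
\[
\EE_f\norm{\nu^*-f}^2\le1500\beta\max\{K^2,1\}\,r^2 .
\]
This holds for all $c\ge4$ at once, since $\nu^*$ does not depend on $c$.

\section{Examples}\label{sec:examples}

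We take $c=4$ in both examples.

\begin{example}[Convex mixtures]
Let $\cF$ be the convex hull of $k$ densities with values in $[\alpha,\beta]$.
It lies in an affine space of dimension at most $k-1$, so comparing volumes
gives $M(f,r)\le9^{k-1}$. Therefore $\eps^{*2}\le(k-1)(\log9)/n$, and the risk
of $\nu^*$ is at most an absolute constant times $\beta k/n$.
\end{example}

\begin{example}[Adaptation where the minimax risk does not vanish]
Let $\mu$ be Lebesgue measure on $[0,1]$, and put
$\varphi_j(x):=\sqrt2\cos(2\pi jx)$. Let $\cF$ be the convex hull of the
uniform density $f_0=1$ and the densities $g_j:=1+\varphi_1/2+\varphi_j/40$,
$j\ge2$. All of these take values in $[1/4,2]$. The $g_j$ are at mutual
distance $\sqrt2/40$, so $\Mloc(\sqrt2/40)=\infty$. By Lemma~\ref{lem:lower},
$R_n$ is bounded away from zero.

On the other hand, each member of $\cF\cap B_2(f_0,r)$ has the form
$1+t\varphi_1+v$, with $v\perp\varphi_1$, $0\le t\le r$ and
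$\norm{v}\le t/20$. If two such members are more than $r/4$ apart, their values
of $t$ differ by more than $r/4-r/10>r/7$. Thus $M(f_0,r)\le7$ for all $r$, and
the risk of $\nu^*$ at $f_0$ is $O(1/n)$.
\end{example}

\section{Discussion}\label{sec:discussion}

A largest thin set is fine where the class is simple and coarse where it is
rich. This is why one fixed sieve is both minimax and adaptive.
Lemma~\ref{lem:sieve} is a statement about bounded metric spaces, and the data
enter the upper bound only through one mean and one exponential moment. The
argument should therefore be usable in other models.

We have reproved the rates of \citet{SN22} with different estimators, and we
make no claim about their multistage estimator itself. Our proof uses only that
no point can be added to $N$, so a greedy choice of $N$ would also do. Such a
set can still be exponentially large in $n$. Their question about a
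computationally tractable optimal estimator is not addressed here.

\appendix
\section{Proofs of Section~\ref{sec:bounds}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

Let $\eps>0$ satisfy $n\eps^2\le\log\Mloc(\eps)$. Packing numbers are integers
or infinite, so there are $\theta\in\cF$ and $(\eps/c)$-separated points
$g_1,\dots,g_m\in\cF\cap B_2(\theta,\eps)$ with $m\ge e^{n\eps^2}$. In
particular, $m\ge2$. Put $t:=\sqrt\alpha/2\le1/2$, and define members of $\cF$
by
\[
f_j:=(1-t)f_\alpha+tg_j,\qquad q:=(1-t)f_\alpha+t\theta\ge\alpha/2 .
\]
The likelihood ratio $L_j:=\prod_i f_j(X_i)/q(X_i)$ satisfies
\[
\EE_qL_j^2=\Bigl(1+\int\frac{(f_j-q)^2}{q}\dmu\Bigr)^n
\le\Bigl(1+\frac{\eps^2}{2}\Bigr)^n\le\sqrt m .
\]
Let $s:=t\eps/(2c)$, so that the $f_j$ are $2s$-separated. For any estimator
$\widehat\nu$, the events $A_j:=\{\norm{\widehat\nu-f_j}\le s\}$ are disjoint.
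Hence $\PP_q(A_j)\le1/m$ for some $j$. For this $j$, Cauchy--Schwarz gives
\[
\PP_{f_j}(A_j)=\EE_q\bigl[L_j\mathbf 1_{A_j}\bigr]\le m^{1/4}m^{-1/2}\le2^{-1/4}<7/8 .
\]
The risk at $f_j$ is therefore at least $s^2/8=\alpha\eps^2/(128c^2)$. Take the
supremum over $\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:sieve}}

(i) List $N$ as $g_1,g_2,\dots$ in order of increasing distance from $f$. The
first $k$ points have diameter at most $2\norm{g_k-f}$, so \eqref{eq:thin}
gives $k\le\exp(4a\norm{g_k-f}^2)$. The $k$th term of the sum is thus at most
$k^{-2}$.

\smallskip\noindent
(ii) As $f\notin N$, the set $N\cup\{f\}$ is not thin. Let $T$ be an
inclusion-minimal nonempty subset of it that violates \eqref{eq:thin}, and let
$r:=\diam(T)$. Since $N$ and $\{f\}$ are thin, $T$ contains both $f$ and a
point of $N$. Hence $r\ge\delta_f>0$ and $T\subset B_2(f,r)$.

Let $P$ be a maximal $(r/c)$-separated subset of $T$, so that $|P|\le M(f,r)$.
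The sets $T\cap B_2(p,r/c)$, $p\in P$, cover $T$. Each has diameter at most
$2r/c\le r/2$. Each is therefore a proper subset of $T$, and obeys
\eqref{eq:thin} by minimality. Thus
\[
e^{ar^2}<|T|\le M(f,r)\,e^{ar^2/4}. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

Write $\EE=\EE_f$. For $g\in N$, put $u:=g-f$ and
\[
Z_g:=32a\bigl(\gamma(g)-\gamma(f)\bigr)
=32a\norm{u}^2-\frac1{4\beta}\sum_{i=1}^n\bigl(u(X_i)-\EE u(X_i)\bigr).
\]
Then $\nu^*$ minimizes $Z_g$ over $N$, and $\EE Z_g=32a\norm{u}^2$. We have
$|u|\le\beta$ and $\EE u(X_1)^2\le\beta\norm{u}^2$. The inequality
$e^x\le1+x+x^2$ for $|x|\le1$, followed by $1+y\le e^y$, gives
\[
\EE\exp\Bigl(\frac{u(X_1)}{4\beta}\Bigr)
\le\exp\Bigl(\frac{\EE u(X_1)}{4\beta}+\frac{\norm{u}^2}{16\beta}\Bigr).
\]
By independence, and since $n/(16\beta)=16a$,
\begin{equation}\label{eq:mgf}
\EE e^{-Z_g}\le\exp\bigl(-16a\norm{g-f}^2\bigr).
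\end{equation}
Now $x\le e^x$ gives
\[
8a\norm{\nu^*-f}^2-Z_{\nu^*}\le\sum_{g\in N}\exp\bigl(8a\norm{g-f}^2-Z_g\bigr).
\]
By \eqref{eq:mgf} and Lemma~\ref{lem:sieve}(i), the right side has expectation
less than $2$. Since $Z_{\nu^*}\le Z_g$ for every $g\in N$,
\begin{equation}\label{eq:oracle}
8a\,\EE\norm{\nu^*-f}^2\le2+\min_{g\in N}\EE Z_g .
\end{equation}
The minimum equals $32a\delta_f^2$. Divide by $8a=n/(32\beta)$. \qed

\subsection{Proof of Lemma~\ref{lem:shrink}}

For $0<s\le r$, the map $g\mapsto f+(s/r)(g-f)$ sends $\cF\cap B_2(f,r)$ into
$\cF\cap B_2(f,s)$ and multiplies distances by $s/r$. Hence
$M(f,s)\ge M(f,r)$. Now let $s^2$ be the right side of \eqref{eq:shrink}. If
$s>0$, then $\log M(f,s)\ge\log M(f,r)\ge ns^2$, so $s\le\eps_f$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

If $\delta_f>0$, apply \eqref{eq:shrink} to the radius given by
Lemma~\ref{lem:sieve}(ii). Since $3a/(4n)=3/(1024\beta)<1$, we obtain
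\begin{equation}\label{eq:bias}
\delta_f^2\le342\beta\,\eps_f^2 ,
\end{equation}
which also holds when $\delta_f=0$. If $n\eps_f^2\ge\log2$, then
$64\beta/n\le93\beta\eps_f^2$, and Lemma~\ref{lem:risk} bounds the risk by
$(4\cdot342+93)\beta\eps_f^2\le1500\beta\eps_f^2$.

Suppose instead that $n\eps_f^2<\log2$. If $g\in\cF$ and $r:=\norm{g-f}>0$, the
pair $\{f,g\}$ shows that $M(f,r)\ge2$, and \eqref{eq:shrink} forces
$r\le\eps_f$. So every member of $\cF$, including $\nu^*$, is within $\eps_f$
of $f$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The lower bound is Lemma~\ref{lem:lower}. The upper bound follows from
Theorem~\ref{thm:upper}, because $\eps_f\le\eps^*$ and
$\norm{\nu^*-f}\le d$. \qed

\subsection{Proof of Proposition~\ref{prop:mle}}

The estimator $\widetilde\nu$ minimizes
$Z_g:=\frac12\sum_i\log\bigl(f(X_i)/g(X_i)\bigr)$ over $N$. Since
$(f-g)^2\le4\beta(\sqrt f-\sqrt g)^2$,
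\[
\EE_fe^{-Z_g}=\Bigl(1-\frac12\int(\sqrt f-\sqrt g)^2\dmu\Bigr)^n
\le\exp\Bigl(-\frac{n\norm{g-f}^2}{8\beta}\Bigr).
\]
So \eqref{eq:mgf} holds for these variables, and \eqref{eq:oracle} follows for
$\widetilde\nu$ as before. Moreover, $\log x\le x-1$ gives
\[
\EE_fZ_g\le\frac n2\int\frac{(f-g)^2}{g}\dmu\le\frac{n\norm{g-f}^2}{2\alpha}.
\]
Hence $\EE_f\norm{\widetilde\nu-f}^2\le16(\beta/\alpha)\delta_f^2+64\beta/n$.
Conclude as in Section~\ref{app:upper}, using \eqref{eq:bias},
$16\cdot342+93\le5600$ and $\widetilde\nu\in\cF$. \qed

\end{document}
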